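# Compact and perfect objects via finite domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Slaftsos's theorem on compact generation and perfect objects in homotopy categories of exact model structures. The proof works with stable retracts of arbitrary finitely presented objects. It needs no finitely presented projectives, no auxiliary Frobenius category and no idempotent completion. We also strengthen the main application: compact $Q$-shaped objects are perfect if $Q$ has no cycles *or* the ring is left artinian. An explicit example shows that this statement, conjectured in general by Holm and Jørgensen, can fail when neither condition holds.

## 1. Introduction

### Setting

Let $\mathcal E$ be a locally finitely presented additive category with an exact structure that has enough projectives. We write "f.p." for "finitely presented". Since $\mathcal E$ has directed colimits, it has coproducts and split idempotents.

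Let $\mathscr G$ be a set of f.p. Gorenstein projective objects. Each $G=\sigma^0G$ in $\mathscr G$ is a cycle of a totally acyclic complex of projectives, built from conflations $\sigma^nG\rightarrowtail P^n\twoheadrightarrow\sigma^{n+1}G$. Taking orthogonals with respect to $\operatorname{Ext}^1$, put
$$\mathcal S=\{\sigma^nG\mid G\in\mathscr G,\ n\in\mathbb Z\},\qquad \mathcal W=\mathcal S^\perp,\qquad \mathcal C={}^\perp\mathcal W .$$
Assume that the cotorsion pair $(\mathcal C,\mathcal W)$ is complete. By [SV, Thm. 3.4], $\mathcal C$ is then the class of cofibrant objects of an exact model structure. It is a Frobenius category with projective-injectives $\mathcal C\cap\mathcal W=\operatorname{Prj}\mathcal E$, and its stable category is the homotopy category $\mathcal T=\operatorname{Ho}(\mathcal E)$.

Let $\mathcal F=\mathcal C\cap\operatorname{fp}\mathcal E$. An object of $\mathcal T$ is *perfect* if it is isomorphic in $\mathcal T$ to an object of $\mathcal F$. Write $\operatorname{Perf}$ for the perfect objects and $\mathcal T^c$ for the compact ones.

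The exact category $\mathcal E$ is *locally coherent* if its conflations are precisely the directed colimits of conflations with f.p. terms [P]. An additive category is *Krull–Schmidt* if each object is a finite sum of objects with local endomorphism rings.

**Theorem 1** (Slaftsos [S, Thm. A]).

(a) *The set $\mathcal S$ is a set of compact generators of $\mathcal T$. Moreover, $\mathcal T=\operatorname{Loc}(\mathcal S)$ and $\operatorname{Perf}\subseteq\mathcal T^c=\operatorname{Thick}(\mathcal S)$.*

(b) *If $\mathcal E$ is locally coherent and $\operatorname{fp}\mathcal E$ is Krull–Schmidt, then $\operatorname{Perf}=\mathcal T^c$.*

### Previous work

Part (a) is due to Holm and Jørgensen in the abelian case [HJ, Thm. 4.5] and is [S, Thm. 3.3] in general. Our proof of (a) is a condensed form of theirs.

The substance is part (b). The only earlier proof I know is that of [S, Thm. 6.2], which additionally assumes that $\mathcal E$ is efficient and that $\operatorname{fp}\mathcal E$ has enough projectives. It imports a description of $\operatorname{Prj}\mathcal E$ and the extension-closure of $\operatorname{fp}\mathcal E$, and uses them to make $\mathcal F$ a Frobenius category. It then embeds the stable category $\underline{\mathcal F}$ in $\mathcal T$, identifies $\mathcal T^c$ with its idempotent completion, and finally shows that the completion adds nothing.

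Holm and Jørgensen conjectured in [HJ] that all compact objects of a $Q$-shaped derived category are perfect. Slaftsos proved this, with a relative version, when $Q$ has no cycles *and* the ring is artinian [S, Thm. B].

### What is new

The main contribution is the proof of Theorem 1(b) in §2, which skips all the constructions just listed. We only show that syzygies and cones are *stable retracts* of f.p. objects, and we do not ask those objects to be cofibrant. This can be read off from the definition of local coherence. A smallest such f.p. object is then automatically a cofibrant representative.

Beyond the setting, §2 uses three standard facts.

- **Neeman's theorem** [N, Thm. 2.1], also used in [S]. Let $\mathcal S$ be a set of compact objects in a triangulated category $\mathcal T$ with coproducts, closed under shifts up to isomorphism. If $\mathcal T(\mathcal S,X)=0$ implies $X=0$, then $\mathcal T=\operatorname{Loc}(\mathcal S)$ and $\mathcal T^c=\operatorname{Thick}(\mathcal S)$.
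- In an idempotent complete exact category, if $gf$ is an inflation then so is $f$ [B, dual of Prop. 7.6].
- An endomorphism of a finite sum of objects with local endomorphism rings lies in the Jacobson radical if none of its matrix entries is invertible (see [K]).

The later sections are not needed for Theorem 1. In §3 we recover the remaining assertions of [S, Thm. 6.2]. In §4, where the notation is recalled, we prove the following strengthening of [S, Thm. B].

**Theorem 2.** *The compact and perfect objects of $\mathbf K^\theta_Q(A)$ coincide if $A$ is left artinian (for any $Q$), or if $Q$ has no cycles (for any $A$).*

In §5 we give a counterexample to the unrestricted conjecture.

## 2. Proof of Theorem 1

### Part (a)

The classes $\mathcal C$ and $\operatorname{Prj}\mathcal E$ are closed under coproducts, so coproducts in $\mathcal T$ exist and are computed in $\mathcal E$. A map from an f.p. object to a coproduct factors through a finite subcoproduct. Hence perfect objects are compact, and so is each $\sigma^nG\cong\Sigma^nG$.

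For $X\in\mathcal C$ we have $\mathcal T(\sigma^nG,X)\cong\operatorname{Ext}^1(\sigma^{n+1}G,X)$, as in any Frobenius category. If all these groups vanish, then $X\in\mathcal C\cap\mathcal W$, so $X=0$ in $\mathcal T$. Now apply Neeman's theorem. ∎

### Part (b)

"Stably" means modulo maps that factor through a projective. We use the word for all objects of $\mathcal E$, cofibrant or not. Borrowing Wall's terminology [W], say that $M$ *dominates* $X$ if $1_X$ stably factors through $M$. Equivalently, $X$ is a summand of $M\oplus P$ with $P$ projective. In particular,
$$\text{an object stably isomorphic to a cofibrant object is cofibrant.}\tag{1}$$
Call $X$ *finitely dominated* if some f.p. object dominates it.

**Lemma 3.** *If $\operatorname{fp}\mathcal E$ is Krull–Schmidt, every finitely dominated $X\in\mathcal C$ is perfect.*

*Proof.* Choose $X\xrightarrow{s}M\xrightarrow{r}X$ with $rs=1$ stably, where $M=M_1\oplus\dots\oplus M_n$ is f.p. with as few indecomposable summands as possible. Put $e=1-sr$, so that $re=0$ stably.

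Suppose an entry $M_l\to M_k$ of $e$ is invertible. Then $M=e(M_l)\oplus\bigoplus_{j\ne k}M_j$, and $r$ vanishes stably on the first summand. So $\bigoplus_{j\neq k}M_j$ dominates $X$, contrary to minimality.

Thus $e$ lies in the radical, and $sr=1-e$ is invertible. So $s$ is a stable isomorphism, and $M$ is cofibrant by (1). ∎

**Lemma 4.** *Let $\mathcal E$ be locally coherent.*

(i) *If $\xi\colon K\xrightarrow{u}P\to M$ is a conflation with $P$ projective and $M$ f.p., then $K$ is finitely dominated.*

(ii) *Every projective $I$ is a summand of a coproduct of f.p. objects.*

*Proof.* (i) Write $\xi$ as a directed colimit of conflations $\xi_j\colon K_j\to L_j\to M_j$ with f.p. terms. The identity of $M$ factors through some $M_j$. Since $P$ is projective, the map $M\to M_j$ lifts to a morphism $\xi\to\xi_j$. The composite $\xi\to\xi_j\to\xi$ has components $(\alpha,\beta,1_M)$. Hence $1-\beta=uh$ for some $h\colon P\to K$, and then $1-\alpha=hu$. So $K_j$ dominates $K$.

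(ii) Write $I=\varinjlim L_j$ with $L_j$ f.p. The map $\bigoplus L_j\to I$ is the directed colimit of the split epimorphisms $\bigoplus_{j\in J}L_j\to L_{\max J}$, where $J$ runs through the finite sets of indices that have a greatest element. It is therefore a deflation, and so it splits. ∎

**Lemma 5.** *If every projective is a summand of a coproduct of f.p. objects, then the cone of any map $f\colon M\to N$ in $\mathcal F$ is finitely dominated.*

*Proof.* Choose an inflation $i\colon M\to I$ of $\mathcal C$ with $I$ projective. The cone is the cokernel $\pi\colon N\oplus I\to X$ of $(f,i)$.

Factor $1_I$ through a coproduct of f.p. objects. The resulting map from $M$ lands in a finite subcoproduct $L$. Projecting onto $L$ gives maps $I\xrightarrow{a}L\xrightarrow{b}I$ with $bai=i$.

The map $(f,ai)\colon M\to N\oplus L$ is an inflation, because $i$ factors through it. Its cokernel $X'$ is f.p., being a cokernel of a map of f.p. objects. The maps $1\oplus a$ and $1\oplus b$ induce maps $X\to X'\to X$; call the composite $\gamma$.

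The map $(0,1-ba)\colon N\oplus I\to I$ kills $(f,i)$, so it equals $h\pi$ for some $h\colon X\to I$. Then $1-\gamma=\pi|_I\circ h$, as one sees by composing with $\pi$. So $X'$ dominates $X$. ∎

*Proof of Theorem 1(b).* Summands in $\mathcal T$ of perfect objects are finitely dominated by definition. Their syzygies, and the cones of maps between them, are covered by Lemmas 4 and 5 once Lemma 3 has shown them to be perfect. By Lemma 3, then, $\operatorname{Perf}$ is closed under summands, $\Sigma^{-1}$ and cones, so it is thick. It contains $\mathscr G$, so (a) gives $\mathcal T^c=\operatorname{Thick}(\mathcal S)\subseteq\operatorname{Perf}\subseteq\mathcal T^c$. ∎

## 3. Without the Krull–Schmidt hypothesis

Consider the following condition.

**(P)** Every projective is a summand of a coproduct of f.p. projectives, and each $M\in\mathcal F$ has a conflation $K_M\rightarrowtail L_M\twoheadrightarrow M$ with f.p. terms and $L_M$ projective.

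It holds under the hypotheses of [S, Thm. 6.2], where $\mathcal E$ is locally coherent and $\operatorname{fp}\mathcal E$ has enough projectives. Indeed, passing to directed colimits shows that projectives of $\operatorname{fp}\mathcal E$ are projective in $\mathcal E$, and that coproducts of deflations of $\operatorname{fp}\mathcal E$ are deflations. So in Lemma 4(ii) we may cover each $L_j$ by an f.p. projective.

**Proposition 6.** *Assume* (P). *Then $\mathcal F$ is an idempotent complete Frobenius category whose projective-injectives are the f.p. projectives. The functor $\underline{\mathcal F}\to\mathcal T$ is exact and fully faithful with essential image $\operatorname{Perf}$, and $\mathcal T^c$ is the idempotent completion of $\operatorname{Perf}$.*

*Proof.* The object $K_M$ is cofibrant by Schanuel's lemma and (1). In Lemma 5 we may now take $L$ projective. Since $ab(ai)=ai$, the last step of that proof also applies with $I$ and $L$ exchanged. So $X'$ is stably isomorphic to $X$, hence cofibrant. For $N=0$ this gives a conflation $M\rightarrowtail L\twoheadrightarrow X'$ in $\mathcal F$.

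For $M,N\in\mathcal F$, an extension of $M$ by $N$ is the cokernel of a map $K_M\to N\oplus L_M$. So $\mathcal F$ is closed under extensions, and it is clearly closed under summands. This proves the first assertion, and with it the exactness of the functor.

A stably zero map $M\to N$ factors through $L_N$, which gives full faithfulness. The summands of objects of the triangulated subcategory $\operatorname{Perf}$ form a thick subcategory, which is $\mathcal T^c$ by Theorem 1(a). Finally, idempotents split in a triangulated category with countable coproducts [BN, Prop. 3.2]. ∎

## 4. Proof of Theorem 2

### Notation

We use [HJ, Setup 2.9]. Thus $k$ is a commutative noetherian hereditary ring and $A$ is a $k$-algebra. The small $k$-linear category $Q$ is locally bounded, has finitely generated projective Hom modules, and has a Serre functor, the strong retraction property and a nilpotent pseudo-radical.

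Let $\varrho$ be a set of f.p. $A$-modules with $A\in\theta=\operatorname{Add}\varrho$. Let $\mathcal E$ be the category of $k$-linear functors from $Q$ to $A$-modules. Its conflations are the short exact sequences that stay exact objectwise under $\operatorname{Hom}_A(T,-)$ for all $T\in\theta$. Evaluation at $q$ has adjoints $F_q=Q(q,-)\otimes_k-$ on the left and $G_q=\operatorname{Hom}_k(Q(-,q),-)$ on the right.

Let $\mathscr G$ consist of the stalks $S_q(R)$ with $q\in Q$ and $R\in\varrho$. By the construction in [SV, §4 and Thm. 5.2], we are in the setting of §1, with
$$\mathcal W=\mathscr G^\perp,\qquad\operatorname{Prj}\mathcal E=\operatorname{Add}\{F_q(R)\mid q\in Q,\ R\in\varrho\}.$$
By definition $\mathbf K_Q^\theta(A)=\mathcal T$. For $\varrho=\{A\}$ this is the $Q$-shaped derived category $\mathbf D_Q(A)$.

We need three observations.

1. *An object $X$ is f.p. if and only if it has finite support and f.p. values.* The f.p. objects are cokernels of maps between finite sums of the $F_q(A)$, which gives necessity. Conversely, for such an $X$, the group $\operatorname{Hom}(X,Y)$ is naturally a finite limit of groups $\operatorname{Hom}_A(X(p),Y(q))$.
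2. *Cofibrant objects have values in $\theta$.* Evaluating a projective resolution gives $\operatorname{Ext}^1_{\mathcal E}(X,G_qV)\cong\operatorname{Ext}^1_\theta(X(q),V)$. Taking $X\in\mathscr G$ shows that $G_qV\in\mathcal W$. Taking $X\in\mathcal C$ then shows that $X(q)$ is relatively projective, that is, lies in $\theta$.
3. *The map $\varepsilon_X\colon\bigoplus_qF_q(X(q))\to X$ given by the counits is a deflation*, since it splits objectwise. If $X$ has finite support, or is f.p., then the same holds for its source and kernel.

By 1 and 2, $\mathcal F$ consists of the cofibrant objects with finite support and values in $\operatorname{add}\varrho$. So our perfect objects are those of [HJ] and [S].

By 2 and 3, condition (P) holds. By Proposition 6, every compact $X\in\mathcal C$ is dominated by some $M\in\mathcal F$. We must show that $X$ is perfect.

### The artinian case

If $A$ is left artinian, f.p. objects have finite length by 1. So $\operatorname{fp}\mathcal E$ is Krull–Schmidt, and Lemma 3 applies. ∎

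### The case without cycles

Here $Q(p,p)=k$ for all $p$. Also, each nonempty finite set $J$ of objects contains a $p$ with $Q(q,p)=0$ for all $q\in J\setminus\{p\}$.

We first arrange that $X$ has finite support. For $N=M^{(\mathbb N)}$, the Eilenberg swindle gives $N\cong X\oplus N$ in $\mathcal T$. So $X$ is the fibre of an endomorphism $g$ of $N$. This fibre is represented by the kernel of the deflation $(g,\varepsilon_N)$, which has finite support.

Maps from projectives to $X$ factor through $\varepsilon_X$. Hence $X$ is a summand in $\mathcal E$ of an object
$$Y=M\oplus\bigoplus_{q\in J}F_q(T_q),\qquad M\in\mathcal F,\quad T_q\in\theta,\quad J\text{ finite}.$$
We show by induction on $|J|$ that every summand $X$ of such an object is perfect. This is clear for $J=\varnothing$.

Otherwise choose $p\in J$ as above, so that $Y(p)=T_p\oplus M(p)$. Let $t\colon X\to F_p(T_p)$ and $s\colon X\to M$ be components of the split inclusion $X\to Y$. Consider
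$$\varphi=(\text{counit},\,F_p(s_p))\colon\ F_p(X(p))\longrightarrow X\oplus F_p(M(p)).$$
The composite $(t\oplus1)\varphi$ is $F_p$ applied to the split inclusion $X(p)\to Y(p)$, since the two maps agree at $p$. So $\varphi$ is a split monomorphism. Its cokernel $X'$ is therefore isomorphic to $X$ in $\mathcal T$, and is a summand of $Y\oplus F_p(M(p))$.

Since $\varphi_p=(1,s_p)$, we have $X'(p)\cong M(p)$. By adjunction, every map $F_p(T_p)\to X'$ factors through $F_p(X'(p))\cong F_p(M(p))$. So $X'$ is a summand of
$$\Bigl(M\oplus F_p(M(p))^{2}\Bigr)\oplus\bigoplus_{q\in J\setminus\{p\}}F_q(T_q).$$
The bracketed object lies in $\mathcal F$, so $X'$ is perfect by induction. ∎

## 5. A compact object that is not perfect

Let $k=\mathbb C$, and let $Q$ be the quiver $0\rightleftarrows1$ with both composites zero. Take $\varrho=\{A\}$. Then $\mathcal E$ is the category of 2-periodic complexes, $\mathcal W$ consists of the acyclic ones, and the weak equivalences are the quasi-isomorphisms.

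**Proposition 7.** *Let $A$ be the local ring at the origin of the nodal curve $v^2=u^2+u^3$. Then $\mathbf D_Q(A)$ has a compact object that is not perfect.*

*Proof.* The ring $A$ is a domain with fraction field $A[u^{-1}]$. Its completion is $B=\mathbb C[[x,y]]/(xy)$, where $x,y=u\sqrt{1+u}\pm v$. We have $B[u^{-1}]=\mathbb C((x))\times\mathbb C((y))$; call these two fields the branches.

Let $X$ be the periodic complex of free $B$-modules with even basis $a_1,a_2$, odd basis $b_1,b_2$, and
$$da_1=0,\qquad db_1=xa_1,\qquad da_2=yb_1,\qquad db_2=xa_2+ya_1 .$$
The order $a_1,b_1,a_2,b_2$ filters $X$ by stalks of $B$, so $X$ is cofibrant over $B$. It is exact over both branches. Its differential on the even part has rank $0$ over the first branch and rank $1$ over the second.

*The object $X$ is compact in $\mathbf D_Q(A)$.* Since $X[u^{-1}]$ is contractible, some $t=u^n$ acts null-homotopically on $X$. So $X$ is a summand of the cone of $t$, which is quasi-isomorphic to $X/tX$. This complex has a finite filtration by stalks of $B/tB=A/tA$. Each of these is quasi-isomorphic to the cone of $t$ on a stalk of $A$, and so is compact.

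*It is not perfect.* Otherwise there is a quasi-isomorphism $M\to X$, where $M$ is a cofibrant complex of finitely generated projective $A$-modules. Since $B$ is flat and $t$ kills $H(M)$, the induced map $B\otimes_AM\to X$ is also a quasi-isomorphism. Its source is cofibrant over $B$, because restriction of scalars preserves acyclicity. Its cone $Z$ is thus cofibrant and acyclic, hence projective and contractible.

As $B$ is local, the image of $d^Z_{\rm even}$ is a free summand. So $d^Z_{\rm even}$ has the same rank over both branches. Over each branch the cone sequence splits, since its terms are exact complexes of vector spaces. Hence
$$\operatorname{rk}d^Z_{\rm even}=\operatorname{rk}d^X_{\rm even}+\operatorname{rk}d^M_{\rm odd}.$$
The last term can be computed over the field $A[u^{-1}]$, so it too is the same over both branches. This forces $0=1$. ∎

Thus the Holm–Jørgensen conjecture is false in general. Since $A$ is noetherian, $\mathcal E$ is locally coherent, so the Krull–Schmidt hypothesis cannot be dropped from Theorem 1(b).
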